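\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\fK}{\mathfrak K}
\newcommand{\Su}{\mathsf S}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\fcu}{\Phi\text{-cu}}
\newcommand{\fb}{\Phi\text{-b}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}
\title[Edge and fibered cusp K-theory]
{Smooth K-theory of the edge and fibered cusp calculi: a short proof of the adiabatic isomorphism}
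\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albin and Melrose showed that an adiabatic limit identifies the smooth K-theory of the fibered cusp calculus with that of the edge calculus, compatibly with their six term exact sequences. We give a short proof, for families and in both degrees. Only symbols and normal operators are deformed. After a Fourier transform and a blow-up of the zero section, the theorem comes down to Bott periodicity and the index of one Wiener--Hopf operator.
\end{abstract}

\maketitle

\section*{Introduction}

A fibration $\pa X\to Y$ of the boundary of a compact manifold, with fiber $Z$, gives rise to two calculi of pseudodifferential operators: the edge or $\fb$ calculus of Mazzeo \cite{Ma}, and the fibered cusp or $\fcu$ calculus of Mazzeo and Melrose \cite{MM}. They have the same principal symbols. In both, the Fredholm property also requires a model operator at the boundary to be invertible, and there can be a topological obstruction to arranging this. When $Z$ is a point it is the obstruction of Atiyah and Bott \cite{AB}.

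Melrose and Rochon \cite{MR} formed `smooth' K-groups from Fredholm fibered cusp operators and expressed the obstruction as a connecting map in a six term sequence. Albin and Melrose \cite{AM2} carried this over to the edge calculus. Their setting is a fibration $\phi$ of compact manifolds, with fiber $X$, together with a finer fibration $\Phi$ of its boundary:
\[
\xymatrix{
Z\ar@{-}[r] & \pa M\ar@{^{(}->}[r]\ar[d]_{\Phi} & M\ar[d]^{\phi} & X\ar@{-}[l]\\
Y\ar@{-}[r] & D\ar[r] & B. &}
\]
Each calculus has groups $\cK^q(\phi)$, $q\in\mathbb Z/2$, of Fredholm families, and groups $\cK^q_{-\infty}(\phi)$ of Fredholm perturbations of the identity by operators of order $-\infty$. An adiabatic limit defines maps $\ad$ from the fibered cusp groups to the edge groups. We reprove the main theorem of \cite{AM2}.

\begin{maintheorem}[Albin--Melrose]\label{main}
In the diagram
\[
\xymatrix@C=13pt{
\ar[r] & \cK^q_{\fcu,-\infty}(\phi)\ar[r]^-{i}\ar[d]^{\ad} & \cK^q_{\fcu}(\phi)\ar[r]^-{\sigma}\ar[d]^{\ad} & K^q_c(T^*M/B)\ar[r]^-{\delta}\ar@{=}[d] & \cK^{q+1}_{\fcu,-\infty}(\phi)\ar[r]\ar[d]^{\ad} & \\
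\ar[r] & \cK^q_{\fb,-\infty}(\phi)\ar[r]^-{i} & \cK^q_{\fb}(\phi)\ar[r]^-{\sigma} & K^q_c(T^*M/B)\ar[r]^-{\delta} & \cK^{q+1}_{\fb,-\infty}(\phi)\ar[r] & }
\]
the maps $\ad$ are isomorphisms, the squares commute, and the rows are exact six term sequences. Here $i$ is induced by inclusion and $\sigma$ by the principal symbol. Both groups $\cK^q_{-\infty}(\phi)$ are isomorphic to $K^q_c(T^*D/B)$, and $\delta$ is, up to a conventional sign, restriction to $\pa M$ followed by the families index for $\Phi$.
\end{maintheorem}

The odd groups are defined by suspension. The appendix treats their description in \cite{AM2} by based loops. For a single manifold the two agree. For families $\ad$ is an isomorphism in either version, but exactness requires that the bundles be allowed to vary along the loop.

The proof in \cite{AM2} constructs a new calculus on blown-up double and triple spaces and reduces by excision to the case where $Z$ is a point. It then invokes the computation for the zero calculus in \cite{AM1} and the exact sequence of \cite{MR}. We need none of these steps. The K-groups depend only on symbols and normal operators, so it is enough to deform the Lie groups on which the normal operators act. The Fredholm condition is open, so the groups do not change under norm completion. After completion, exactness is automatic, and $\ad$ is $R_{1*}R_{0*}^{-1}$ for two restriction homomorphisms $R_0$, $R_1$. The one real point is that $\ker R_1$ has no K-theory, which is proved in \S\ref{sec:pert}.

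Most of the ingredients have precedents. The deformation of groups appears in \cite{AM2}, and Yamashita \cite{Ya} uses the corresponding groupoid to compare indices of geometric operators. Completions and mapping cones are used to classify elliptic operators by Savin \cite{Sa} and in \cite{NSSS,DLR}; see also \cite[\S2.3]{AM1}. Theorem \ref{key} below could be deduced from Connes' Thom isomorphism \cite{Co}, whose relation to deformations is studied in \cite{ENN} and which Debord and Skandalis \cite{DS} apply to groupoids of edge type. We prove it directly instead. The argument combines the polar coordinates behind the reduced normal operator \cite{Ma,La,AM1} with the Wiener--Hopf algebra from Rieffel's proof \cite{Ri} of Connes' theorem, of which we need only the elementary case of a trivial action.

Section \ref{sec:back} recalls the two calculi and their K-groups. Section \ref{sec:ad} introduces the deformation and its completion. Section \ref{sec:pert} treats perturbations of the identity, and Section \ref{sec:six} completes the proof. General facts on K-theory and crossed products are used as in \cite{Bl,Wi}. We write $\Su A=C_0((0,1))\otimes A$.

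\section{Edge and fibered cusp operators}\label{sec:back}

Fix a collar of $\pa M$ along the fibers of $\phi$, whose coordinate $x$ defines the fibered cusp structure. Fix also a connection for $\Phi$ and metrics on all bundles. Put $Z_d=\Phi^{-1}(d)$ and $V=T(D/B)$. For $0\le\eps\le1$ consider the vector fields along the fibers of $\phi$ which near the boundary are smooth combinations of
\begin{equation}\label{fields}
x(x+\eps)\pa_x,\qquad x\pa_{y_j},\qquad \pa_{z_k},
\end{equation}
with $y$ coordinates on $Y$ and $z$ on $Z$. They generate the fibered cusp calculus when $\eps=0$ and the edge calculus when $\eps=1$. From now on we label the two calculi by these values of $\eps$. Removing the factors $x(x+\eps)$ and $x$ identifies each of the associated tangent bundles with $T(M/B)$. Principal symbols are therefore functions on $S^*=S^*(M/B)$, and
\begin{equation}\label{split}
T^*(M/B)|_{\pa M}=\Phi^*(\RR\oplus V^*)\oplus T^*(\pa M/D).
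\end{equation}

Let $G_{\eps,d}$ be $\RR\times V_d$ with the product
\begin{equation}\label{law}
(t,u)(t',u')=(t+t',\,u+e^{\eps t}u')
\end{equation}
and with left Haar measure. We use the following standard properties of the two calculi \cite{Ma,MM}; for the Fredholm criterion see also \cite{LN}. Let $\eps\in\{0,1\}$.

A family $P$ of order zero, acting between bundles $E$ and $F$ over $M$, has a principal symbol $a$ and a normal operator $N=(N_d)_{d\in D}$. The latter is a smooth family of left invariant classical pseudodifferential operators on $G_{\eps,d}\times Z_d$, with principal symbol $a|_{\pa M}$. Its convolution kernel decreases rapidly at infinity, in terms of $(t,u)$ if $\eps=0$ and of $(e^{t},e^{-t},u)$ if $\eps=1$. Every such compatible pair $(a,N)$ occurs, and is called a \emph{joint symbol}. The family $P$ is Fredholm on $L^2$ exactly when $a$ is invertible and every $N_d$ is invertible on $L^2$.

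The group $\cK^0_\eps(\phi)$ consists of the joint symbols of Fredholm families, modulo bundle isomorphisms, smooth homotopies, and direct sums with identity operators. The group $\cK^0_{\eps,-\infty}(\phi)$ is defined in the same way from the families $\Id+P$ with $P$ of order $-\infty$. With $\TT$ the circle and $\phi\times\TT$ the fibration $M\times\TT\to B\times\TT$, set
\[
\cK^1_\eps(\phi)=\ker\bigl(\cK^0_\eps(\phi\times\TT)\longrightarrow\cK^0_\eps(\phi)\bigr),
\]
where the map is restriction to $1\in\TT$. The group $\cK^1_{\eps,-\infty}(\phi)$ is defined likewise.

\section{Adiabatic limit of normal operators}\label{sec:ad}

Let $I$ be $[0,1]$, $\{0\}$ or $\{1\}$; in subscripts the last two are written $0$ and $1$. Let $\cP_I$ consist of the smooth families $N=(N_{\eps,d})$, $(\eps,d)\in I\times D$, of left invariant classical pseudodifferential operators of order zero on $G_{\eps,d}\times Z_d$ with compactly supported convolution kernels. These operators are properly supported, so $\cP_I$ is a $*$-algebra by the ordinary calculus. Any conormal convolution kernel defines an invariant operator, so by \eqref{split} the principal symbol maps $\cP_I$ onto $C^\infty(I\times S^*|_{\pa M})$.

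Put $\|N\|=\sup\|N_{\eps,d}\|_{L^2\to L^2}$. Let $\cN_I$ be the completion of $\cP_I$ and let $J_I\subset\cN_I$ be the closure of the ideal of smoothing families.

\begin{lemma}\label{symbol}
The norm is finite, and the principal symbol gives an exact sequence
\[
0\to J_I\to\cN_I\to C(I\times S^*|_{\pa M})\to0.
\]
\end{lemma}

\begin{proof}
Let $n=\dim(G_{\eps,d}\times Z_d)$. The kernel of a family of order $-1$ is $O(r^{1/2-n})$ at distance $r$ from the diagonal. By Schur's test such a family is bounded and is a norm limit of smoothing families. Given $N\in\cP_I$ and $c>\sup|\sigma(N)|$, choose $N'\in\cP_I$ with symbol $(c^2-|\sigma(N)|^2)^{1/2}$. Then $N^*N+N'^*N'-c^2$ has order $-1$. Hence $N$ is bounded, and its norm modulo $J_I$ is at most $c$. Conversely, testing on oscillating functions shows that this norm is at least $\sup|\sigma(N)|$.
\end{proof}

The ideal $J_I$ is a crossed product. Let $\fK$ be the bundle over $D$ whose fiber is the algebra of compact operators on $L^2(Z_d)$. Let $\Gamma$ be a locally compact space over $D$ with a flow preserving the fibers. For any interval or point $I\subset[0,1]$ put
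\[
J_I(\Gamma)=C_0(I\times\Gamma;\fK)\rtimes\RR,
\]
where $t\in\RR$ acts on $\{\eps\}\times\Gamma$ by the flow at time $\eps t$. We use three elementary properties.
\begin{enumerate}
\item[(i)] A closed invariant subset of $I\times\Gamma$ and its complement give a short exact sequence of crossed products.
\item[(ii)] If $0\notin I$, the change of variable $t\mapsto\eps t$ gives $J_I(\Gamma)\cong C_0(I)\otimes J_1(\Gamma)$.
\item[(iii)] If the flow is trivial or $I=\{0\}$, the Fourier transform in $t$ gives $J_I(\Gamma)\cong C_0(I\times\Gamma\times\RR;\fK)$.
\end{enumerate}

\begin{lemma}\label{crossed}
Give $V^*$ the flow $\eta\mapsto e^t\eta$. Then $J_I\cong J_I(V^*)$, compatibly with restriction in $\eps$. Every irreducible representation of $J_I$ factors through one of the evaluations $N\mapsto N_{\eps,d}$.
\end{lemma}

\begin{proof}
Let $\rho$ be the unitary right regular representation of $G_{\eps,d}$. Since $(t,u)=(0,u)(t,0)$, a smoothing family has the form
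\begin{equation}\label{conv}
N=\iint k(t,u)\,\rho(0,u)\rho(t,0)\,du\,dt,
\end{equation}
where $k$ is smooth in $(\eps,d,t,u)$, compactly supported, and valued in smoothing operators on $Z_d$. Take the Fourier transform of $k$ in $u$. The relation $(t,0)(0,u)(-t,0)=(0,e^{\eps t}u)$ shows that this defines a $*$-homomorphism onto a dense subalgebra of $J_I(V^*)$.

The algebra $C(I\times D)$ acts on $J_I(V^*)$ by central multipliers. By Schur's lemma and (i), each irreducible representation therefore factors through a fiber
\[
C_0(V_d^*;\fK_d)\rtimes\RR=C^*(G_{\eps,d})\otimes\fK_d .
\]
The group $G_{\eps,d}$ is solvable, hence amenable, so the norm in this fiber is $\|N_{\eps,d}\|$. Both claims follow.
\end{proof}

Define the $C^*$-algebra of joint symbols by
\[
\Sigma_I=\{(a,N)\in C(I\times S^*)\oplus\cN_I:\ a|_{\pa M}=\sigma(N)\}.
\]
By Lemma \ref{symbol}, $\Sigma_I/J_I=C(I\times S^*)$. Multiplication operators give a unital embedding $\mu\colon C(I\times M)\to\Sigma_I$. If bundles $E$, $F$ are the ranges of projections $p,p'\in M_n(C(I\times M))$, the symbols from $E$ to $F$ are the elements of $p'M_n(\Sigma_I)p$.

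\begin{lemma}\label{pointwise}
A symbol $\alpha=(a,N)$ from $E$ to $F$ is invertible over $\Sigma_I$ if and only if $a$ and all the $N_{\eps,d}$ are invertible.
\end{lemma}

\begin{proof}
Invertibility of $\alpha$ amounts to that of $\alpha^*\alpha+1-p$ and $\alpha\alpha^*+1-p'$, so it can be tested in irreducible representations of $\Sigma_I$. One that vanishes on $J_I$ is an evaluation of $a$. Any other is the unique extension of an irreducible representation of $J_I$, and so factors through some $N_{\eps,d}$ by Lemma \ref{crossed}.
\end{proof}

For a unital embedding $\mu\colon A\to\Sigma$ of $C^*$-algebras, let
\[
\Cone(\mu)=\{(f,\gamma)\in A\oplus C_0([0,1);\Sigma):\ \gamma(0)=\mu(f)\}.
\]
We use the difference construction in the following form (\cite[Theorem 4]{Sa}, \cite[\S2]{Ha}). Consider triples $(p,p',\alpha)$, where $p,p'$ are projections over $A$ and $\alpha\colon p\Sigma^n\to p'\Sigma^n$ is an isomorphism. Modulo isomorphisms over $A$, homotopies, and sums with triples $(p,p,\Id)$, they form a group naturally isomorphic to $K_0(\Cone(\mu))$. The triple $(1,1,\alpha)$ corresponds to the image of $[\alpha]\in K_1(\Sigma)=K_0(\Su\Sigma)$.

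Let $\cC_I$ be the cone of $C(I\times M)\to\Sigma_I$. The cone of $C(I\times M)\to C(I\times S^*)$ is the $C_0$-algebra of the open unit ball bundle. So there is an exact sequence
\begin{equation}\label{ext}
0\to\Su J_I\to\cC_I\to C_0(I\times T^*M/B)\to0 .
\end{equation}

\begin{proposition}\label{smooth}
For $\eps=0,1$ there are isomorphisms
\[
\cK^q_{\eps,-\infty}(\phi)\cong K_q(\Su J_\eps),\qquad \cK^q_\eps(\phi)\cong K_q(\cC_\eps),
\]
under which $i$ and $\sigma$ are induced by the maps in \eqref{ext}.
\end{proposition}

\begin{proof}
A normal operator of the calculus differs from an element of $\cP_\eps$ by an operator \eqref{conv} with $k$ smooth and rapidly decreasing. The norm of \eqref{conv} is at most $\sup_d\iint\|k\|\,du\,dt$, so this difference lies in $J_\eps$. Thus the joint symbols of \S\ref{sec:back} form a linear subspace of $\Sigma_\eps$. It is dense, because it contains a dense subspace of $J_\eps$ and has dense image in $C(S^*)$.

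By Lemma \ref{pointwise}, a family is Fredholm exactly when its joint symbol is invertible over $\Sigma_\eps$. This is an open condition. Hence every invertible symbol is homotopic to the joint symbol of a Fredholm family. Moreover, a path of invertibles between two such joint symbols can be replaced by a polygon whose vertices are joint symbols, and each side lifts to a segment of Fredholm families. Bundles and their isomorphisms can also be smoothed. So $\cK^0_\eps(\phi)$ is the group of triples for $\mu$, which is $K_0(\cC_\eps)$. At no point does an inverse have to lie in the calculus.

The same approximation in $\Id+J_\eps$ gives $\cK^0_{\eps,-\infty}(\phi)=K_1(J_\eps)=K_0(\Su J_\eps)$. Here the bundle can be made trivial by stabilizing, and the choice of trivialization is immaterial because conjugation by an invertible multiplier acts trivially on $K_1$. The statement about $i$ and $\sigma$ is the naturality of the difference construction.

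Replacing $\phi$ by $\phi\times\TT$ tensors $J_\eps$ and $C(S^*)$, hence also $\Sigma_\eps$ and $\cC_\eps$, with $C(\TT)$. The kernel of $K_0(C(\TT)\otimes A)\to K_0(A)$ is $K_1(A)$, so the odd case follows.
\end{proof}

We can now describe the adiabatic map. Call an invertible symbol $\alpha$ over $\Sigma_{[0,1]}$ an \emph{adiabatic family}, and write $R_0$, $R_1$ for restriction to $\eps=0,1$. The map is given by the rule
\begin{equation}\label{rule}
\ad[R_0\alpha]=[R_1\alpha]\qquad\text{for every adiabatic family }\alpha.
\end{equation}
For $\cK_{-\infty}$ one takes $\alpha\in\Id+M_n(J_{[0,1]})$, and for the odd groups one uses $\phi\times\TT$. We show in \S\ref{sec:six} that exactly one map obeys this rule.

It is the map of \cite{AM2}. There a Fredholm fibered cusp family $P$ is extended to an operator in a calculus built on \eqref{fields}, with invertible symbol and normal operators, and this operator is restricted to $\eps=1$. Along the face obtained by blowing up $x=\eps=0$, its normal operator is taken to be constantly that of $P$. Its symbol therefore descends to a continuous function on $[0,1]\times S^*$. Its normal operator at $x=0$ agrees with that of $P$ when $\eps=0$, and is a convolution for the product
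\[
(\theta,u)(\theta',u')=(\theta+\theta'+\eps\theta\theta',\,u+u'+\eps\theta u'),
\]
with a kernel that is smooth in $\eps$ and rapidly decreasing, uniformly in $\eps$. The substitution $1+\eps\theta=e^{\eps t}$, which is smooth down to $\eps=0$, turns this product into \eqref{law}. Cutting off the kernel as in Proposition \ref{smooth} shows that the symbol and this normal operator form a symbol over $\Sigma_{[0,1]}$, which is invertible by Lemma \ref{pointwise}. So that construction is an instance of \eqref{rule}. This comparison plays no part in what follows.

\section{Perturbations of the identity}\label{sec:pert}

Let $W=C_0([0,\infty))\rtimes\RR$, with $\RR$ acting by dilations. This is the Wiener--Hopf algebra. The next lemma is classical (compare \cite{Ri}), and we include its proof.

\begin{lemma}\label{WH}
$K_*(A\otimes W)=0$ for every $C^*$-algebra $A$.
\end{lemma}

\begin{proof}
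The coordinate $s=-\log r$ turns $[0,\infty)$ into $(-\infty,+\infty]$ and dilations into translations. Then $W$ is the closed span of the operators $Tg$ on $L^2(\RR)$, where $T$ is convolution by an integrable function and $g\in C_0((-\infty,+\infty])$. The fixed point $+\infty$ gives an exact sequence
\[
0\to\fK(L^2(\RR))\to W\to C_0(\RR)\to0,\qquad Tg\mapsto g(+\infty)\widehat T .
\]

Let $\chi$ be the indicator function of $\RR_+$, let $T$ be convolution by $e^{-s}\chi(s)$, and put $v=1-2T\chi$. Making $\chi$ continuous near $0$ changes $T\chi$ by a Hilbert--Schmidt operator, so $v-1\in W$. The image of $v$ in the quotient is
\[
\beta(\tau)=\frac{i\tau-1}{i\tau+1},
\]
which has winding number $\pm1$. On $L^2(\RR_-)$, $v$ is the identity. On $L^2(\RR_+)$ it is the unitary Fourier multiplier $\beta$, which preserves that subspace. So $v$ is an isometry. The equation $v^*f=0$ reads
\[
f(s)=2\chi(s)\int_s^\infty e^{s-s'}f(s')\,ds',
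\]
and its solutions are the multiples of $e^{-s}\chi(s)$. Thus $e=1-vv^*$ has rank one.

Suppose $A$ is unital and $p\in M_n(A)$ is a projection. The Bott isomorphism takes $[p]$, up to sign, to the class of $1+p\otimes(\beta-1)$. This unitary lifts to the isometry $1+p\otimes(v-1)$, whose cokernel projection is $p\otimes e$. Hence the index map
\[
K_1(A\otimes C_0(\RR))\longrightarrow K_0(A\otimes\fK(L^2(\RR)))
\]
is an isomorphism. By naturality and split exactness this also holds for nonunital $A$, and in particular for $\Su A$. Both connecting maps of the extension tensored with $A$ are therefore isomorphisms, and the middle groups vanish.
\end{proof}

\begin{theorem}\label{key}
The restrictions $R_0\colon J_{[0,1]}\to J_0$ and $R_1\colon J_{[0,1]}\to J_1$ induce isomorphisms in K-theory.
\end{theorem}

\begin{proof}
By Lemma \ref{crossed} and (i), both maps are onto, with kernels $J_{(0,1]}(V^*)$ and $J_{[0,1)}(V^*)$. The first kernel is $C_0((0,1])\otimes J_1$ by (ii), so it is contractible.

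Call a space $\Gamma$ with a flow \emph{null} if $K_*(J_{[0,1)}(\Gamma))=0$. We must show that $V^*$ is null. By (i), if two of $\Gamma$, a closed invariant subset, and its complement are null, so is the third. A space with the trivial flow is null, because by (iii) its algebra has the contractible tensor factor $C_0([0,1))$.

Let $\Omega$ be the unit sphere bundle of $V^*$, and let $\Gamma=\Omega\times[0,\infty)$ be the blow-up of $V^*$ along the zero section, with the dilation flow. By (ii) and (iii), the ideal and quotient of $J_{[0,1)}(\Gamma)$ obtained by separating $\eps>0$ from $\eps=0$ are
\[
C_0((0,1)\times\Omega;\fK)\otimes W\qquad\text{and}\qquad C_0(\Omega\times[0,\infty)\times\RR;\fK).
\]
The ideal has no K-theory by Lemma \ref{WH}. The quotient is contractible because of the factor $[0,\infty)$. So $\Gamma$ is null.

The flow is trivial on $\Omega\times\{0\}\subset\Gamma$, so its complement $V^*\setminus0$ is null. The flow is also trivial on the zero section of $V^*$, so $V^*$ is null.
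\end{proof}

\section{The six term sequences}\label{sec:six}

\begin{proof}[Proof of Theorem \ref{main}]
Restriction to the endpoints gives a commutative diagram whose rows are the exact sequences \eqref{ext}:
\[
\xymatrix@R=18pt{
0\ar[r] & \Su J_0\ar[r] & \cC_0\ar[r] & C_0(T^*M/B)\ar[r] & 0\\
0\ar[r] & \Su J_{[0,1]}\ar[r]\ar[u]_{R_0}\ar[d]^{R_1} & \cC_{[0,1]}\ar[r]\ar[u]_{R_0}\ar[d]^{R_1} & C_0([0,1]\times T^*M/B)\ar[r]\ar[u]_{R_0}\ar[d]^{R_1} & 0\\
0\ar[r] & \Su J_1\ar[r] & \cC_1\ar[r] & C_0(T^*M/B)\ar[r] & 0.}
\]
By Proposition \ref{smooth}, the six term sequences of the top and bottom rows are the two rows in Theorem \ref{main}, which are therefore exact.

The vertical maps on the left induce isomorphisms by Theorem \ref{key}. Those on the right induce one and the same isomorphism, by homotopy invariance. By the five lemma the middle ones induce isomorphisms too. Thus $R_{1*}R_{0*}^{-1}$ is an isomorphism between the two six term sequences, equal to the identity on $K^q_c(T^*M/B)$. It obeys \eqref{rule}. It is the only map that does, since $R_{0*}$ is onto and every class in $K_0(\cC_{[0,1]})$ or $K_1(J_{[0,1]})$ is represented by an adiabatic family. The same applies to $\phi\times\TT$. Hence $R_{1*}R_{0*}^{-1}=\ad$.

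It remains to identify $\cK^q_{-\infty}$ and $\delta$, and we may now take $\eps=0$. Put $L=\RR\oplus V^*$. By (iii), $J_0=C_0(L;\fK)$. Morita invariance and Bott periodicity then give
\[
\cK^{q+1}_{0,-\infty}(\phi)\cong K_q(J_0)\cong K^q_c(L)\cong K^{q+1}_c(T^*D/B).
\]
The description of $\delta$ is the following proposition.
\end{proof}

\begin{proposition}
Up to sign, $\delta\colon K^q_c(T^*M/B)\to K^q_c(L)$ is restriction to $\pa M$ followed by the families index \cite{AS} along the fibers of $\Phi$,
\[
K^q_c(\Phi^*L\oplus T^*(\pa M/D))\longrightarrow K^q_c(L).
\]
\end{proposition}

\begin{proof}
By suspension we may take $q=0$. The sequence \eqref{ext} maps to
\[
0\to\Su J_0\to\Cone(\Id_{\Sigma_0})\to\Cone(\Sigma_0\to\Sigma_0/J_0)\to0 .
\]
The middle term is contractible. The connecting map is, up to sign, the excision isomorphism onto $K_0(J_0)$, which sends an invertible element of the quotient to the index of any lift. Lift an elliptic symbol $a$ to $(a,N)$ with $N$ a matrix over $\cP_0$. The Fourier transform of $N$ is a family $\widehat N(w)$, $w\in L$, of operators on the fibers $Z_d$. It is elliptic with parameter, hence invertible for large $w$, and $\pm\delta[a]$ is its index in $K^0_c(L)$.

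The usual semiclassical argument identifies this with the families index. Let $b(\zeta,w)$, $|w|\le1$, be a classical symbol of order zero in $\zeta\in T^*(\pa M/D)$ which is invertible where $|\zeta|=\infty$ or $|w|=1$. For small $h$, its semiclassical quantization $\Op_h(b)$ is an elliptic family, invertible over $|w|=1$, whose index depends only on the homotopy class of $b$. Contracting the radially compactified $\zeta$-fibers, we can deform $b$ to be independent of $\zeta$ over $|w|=1$. The index is then, by definition, the families index of $[b]$.

Now take $b$ to be $a|_{\pa M}$, extended homogeneously and smoothed near $(\zeta,w)=0$. The families $\Op_h(b)(w)$ and $\widehat N(w/h)$ have the same principal symbol, and differ by $O(h)$ in norm over $|w|=1$. So they have the same index.
\end{proof}

\appendix
\section{Based loops}

In \cite[\S1]{AM2} the odd groups are described by loops of invertible joint symbols on a fixed bundle over $M$, equal to the identity at $1\in\TT$, modulo based versions of the three relations. For perturbations of the identity, the approximation in Proposition \ref{smooth} identifies this group with $K_1(\Su J_\eps)$, so nothing changes.

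For operators of order zero, call this group $\cL_\eps$. Stabilize the bundle to be trivial and approximate as before. Dividing out the loops of bundle automorphisms gives
\[
\cL_\eps=\operatorname{coker}\bigl(K_1(\Su C(M))\to K_1(\Su\Sigma_\eps)\bigr).
\]
By the six term sequence of $0\to\Su\Sigma_\eps\to\cC_\eps\to C(M)\to0$, this is the kernel of
\[
\cK^1_\eps(\phi)\xrightarrow{\ \sigma\ }K^1_c(T^*M/B)\longrightarrow K^1(M),
\]
where the second map is restriction to the zero section. Since $\ad$ preserves $\sigma$, it restricts to an isomorphism $\cL_0\to\cL_1$ for every family.

If $T^*M/B$ has a nowhere vanishing section, the zero section can be pushed to infinity. The second map then vanishes, and $\cL_\eps=\cK^1_\eps(\phi)$. This is the case for a single connected manifold with nonempty boundary.

For general families, $\cL_\eps$ cannot replace $\cK^1_\eps(\phi)$ in the exact sequence. Let $B=D=S^2\times S^1$, and let $M$ be the disc bundle of the Hopf line bundle $H$ pulled back from $S^2$. Let $\xi$ generate $K^1(S^1)$. The product of $\xi$ with the Thom class lies in $K^1_c(T^*M/B)$ and restricts to $\pm\xi(1-H)\neq0$ on the zero section. It is therefore not the symbol of an element of $\cL_0$. But for $D=B$ the map $i$ is injective in degree zero, being split by the index \cite[Introduction]{MR}. Exactness thus forces $\sigma$ to be onto $K^1_c(T^*M/B)$.

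\end{document}
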